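\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\dx}{{\rm d}_X}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Fixed and periodic subgroups]{Fixed and periodic subgroups in relatively hyperbolic groups with arbitrary peripheral structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated group hyperbolic relative to an arbitrary collection of subgroups. We prove that every automorphism of $G$ has a relatively quasiconvex fixed subgroup. The automorphism need not preserve the peripheral structure, so this answers a question of Minasyan and Osin. More generally, for every $A\le \Aut(G)$ the elements with finite $A$-orbit form a relatively quasiconvex subgroup. The common fixed subgroup of $A$ is relatively quasiconvex if $A$ is finitely generated, or $G$ is torsion-free, or the peripheral subgroups are slender. An example shows that it is not relatively quasiconvex in general.
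\end{abstract}

\maketitle

\section{Introduction}

To a group $A$ of automorphisms of a group $G$ one associates its \emph{fixed} and \emph{periodic} subgroups
$$
\Fix(A)=\{g\in G\mid \alpha(g)=g \text{ for all }\alpha\in A\},\qquad
\Per(A)=\{g\in G\mid \text{the orbit } A(g) \text{ is finite}\}.
$$
We write $\Fix(\phi)$ when $A=\langle\phi\rangle$. Finiteness theorems for $\Fix(\phi)$ were obtained by Gersten \cite{Ger} for free groups, by Collins and Turner \cite{CT} for free products, and by Paulin \cite{Pau} and W.~Neumann \cite{Neu} for hyperbolic groups. In the last case $\Fix(\phi)$ is quasiconvex.

Minasyan and Osin \cite{MO} showed that $\Fix(\phi)$ is relatively quasiconvex when $G$ is finitely generated and hyperbolic relative to NRH subgroups, that is, subgroups which are not themselves hyperbolic relative to proper subgroups. This hypothesis forces $\phi$ to permute the conjugacy classes of peripheral subgroups, and they observed that their proof covers any automorphism with the latter property. They asked whether the conclusion survives when both conditions are dropped. One cannot simply refine the peripheral structure until it becomes NRH, since for some finitely generated groups this is impossible \cite[Prop.~6.3]{BDM}.

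The later work known to us also restricts either the maps or the peripheral subgroups. A preprint of Metaftsis and Sykiotis \cite{MS} treats endomorphisms that are compatible with the peripheral structure and have relatively quasiconvex image. The periodic subgroup of a single automorphism has been studied in hyperbolic groups (see \cite{Shor} and \cite[\S 10]{LL}), in toral relatively hyperbolic groups \cite{GL15,CHHL}, and in groups hyperbolic relative to slender subgroups \cite{AGH}.

We answer the question of Minasyan and Osin affirmatively.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group hyperbolic relative to an arbitrary collection of subgroups. Then $\Fix(\phi)$ is relatively quasiconvex for every $\phi\in\Aut(G)$.
\end{thm}

This is a special case of a result about arbitrary groups of automorphisms. Denote by $\cP$ the set of conjugates of the peripheral subgroups. A group is \emph{slender} if all its subgroups are finitely generated.

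\begin{thm}\label{thm:gen}
Let $G$ be as in Theorem \ref{thm:main} and let $A\le\Aut(G)$.
\begin{enumerate}
\item[(a)] The subgroup $\Per(A)$ is relatively quasiconvex. Moreover, each infinite subgroup of the form $\Per(A)\cap P$, $P\in\cP$, has a finite $A$-orbit.
\item[(b)] The subgroup $\Fix(A)$ is relatively quasiconvex provided that $A$ is finitely generated, or $G$ is torsion-free, or all peripheral subgroups are slender.
\end{enumerate}
\end{thm}

Some hypothesis is needed in (b). In Example \ref{ex} the group $G$ is hyperbolic relative to one solvable NRH subgroup, which $A$ preserves, and $\Fix(A)$ is not relatively quasiconvex.

The proof in \cite{MO} rests on the fact that $\phi$ is a quasiisometry of the relative Cayley graph. This fails in our setting, since $\phi$ may send parabolic elements to loxodromic ones. The second assertion of Theorem \ref{thm:gen}(a) is the substitute: a finite index subgroup of $A$ does respect the peripheral structure induced on $\Per(A)$.

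We prove (a) in two steps. First we find a finitely generated, relatively quasiconvex, $A$-invariant subgroup $L\ge\Per(A)$ on which all $A$-orbits are bounded in the relative metric. Here we follow the approach to periodic subgroups through limit trees used in \cite{Shor,LL,GL15,AGH}. Since our splittings cannot be taken relative to $\cP$, we take them relative to the subgroups that remain parabolic under all of $A$, and use the acylindrical JSJ theory of Guirardel and Levitt \cite{GL17}. In the second step we embed $L$ in an amalgam lying inside its ultrapower, and recognize $\Per(A)$ as a vertex group of the resulting splitting. The separation of unbounded from bounded sequences of homomorphisms is modelled on the work of Groves and Hull \cite{GH}. Part (b) is deduced from (a) by W.~Neumann's device \cite{Neu}, also used in \cite{MO}, of recovering the coset $\Fix(\phi)v$ from the element $v^{-1}\phi(v)$.

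Hruska's theorem on relatively quasiconvex subgroups \cite{Hr} gives the following algebraic consequences.

\begin{cor}\label{cor1}
Let $G$ and $A$ be as in Theorem \ref{thm:gen}. Let $N=\Per(A)$, or let $N=\Fix(A)$ under one of the hypotheses in (b). Then the infinite subgroups $N\cap P$, $P\in \cP$, fall into finitely many $N$-conjugacy classes, and $N$ is hyperbolic relative to representatives of these classes.
\end{cor}

\begin{cor}\label{cor2}
Let $G$ be a finitely generated group hyperbolic relative to slender subgroups. For every $A\le \Aut(G)$, both $\Per(A)$ and $\Fix(A)$ are finitely generated, and $A$ acts on $\Per(A)$ through a finite group.
\end{cor}

For cyclic $A$, Corollary \ref{cor2} is due to \cite{MO} and \cite{AGH}.

Section \ref{sec:prelim} states the results we quote, and Section \ref{sec:tech} contains the auxiliary lemmas. The two parts of Theorem \ref{thm:gen} are proved in Sections \ref{sec:per} and \ref{sec:fix}.

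\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} Throughout, $G$ is generated by a finite symmetric set $X$ and is hyperbolic relative to $\{H_1,\dots,H_m\}$. Finite peripheral subgroups can be discarded without changing the class of relatively quasiconvex subgroups, so we take all $H_i$ infinite. The Cayley graph $\Gamma(G,X)$ has metric $\dx$. We put $\cH=\bigsqcup_i(H_i\setminus\{1\})$ and write $\Gh=\Gamma(G,X\sqcup\cH)$ for the relative Cayley graph. A $\varkappa$-quasigeodesic is a $(\varkappa,\varkappa)$-quasigeodesic edge path.

\medskip\noindent{\bf Relatively hyperbolic groups.} We use the definition of \cite{Osi06}: the group has a finite relative presentation with a linear relative isoperimetric inequality. It makes sense for groups that are not finitely generated, with $X$ a finite relative generating set. The graph $\Gh$ is hyperbolic \cite[Thm.~1.7]{Osi06} and the action of $G$ on it is acylindrical \cite[Prop.~5.2]{Osi16}.

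\begin{lem}[{\cite[Thm.~1.1]{Osi06}}]\label{fg}
If a finitely generated group is finitely presented relative to a collection of subgroups, then the collection is finite and its members are finitely generated.
\end{lem}

A subgroup is \emph{parabolic} if it lies in a member of $\cP$, and \emph{elementary} if it is parabolic or virtually cyclic (possibly finite). An element of infinite order that is not parabolic is \emph{loxodromic}; it acts loxodromically on $\Gh$. For the following standard facts see \cite{Osi06}, \cite[\S 3.1]{GL15} and \cite{Tuk}.

\begin{lem}\label{elem}
There is a constant $K$ such that the following hold.
\begin{enumerate}
\item[(a)] Every infinite elementary subgroup $Z$ lies in a unique maximal elementary subgroup $E(Z)$, which contains the commensurator of $Z$. If $Z$ is parabolic then $E(Z)\in\cP$. Otherwise $E(Z)$ is virtually cyclic.
\item[(b)] If $E(Z)\ne E(Z')$ then $|E(Z)\cap E(Z')|\le K$. If $gH_i\neq hH_j$ then $|gH_ig^{-1}\cap hH_jh^{-1}|\le K$.
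\item[(c)] Every non-elementary subgroup contains two independent loxodromic elements.
\end{enumerate}
\end{lem}

By (b), an infinite subgroup is parabolic as soon as all its finitely generated subgroups are.

An edge of $\Gh$ labelled by a letter from $H_i$ is called an \emph{$\cH$-edge}, and its \emph{coset} is the left coset of $H_i$ containing its endpoints. An $\cH$-edge of a closed path is \emph{isolated} if no other $\cH$-edge of the path has the same coset. The next lemma does not require $G$ to be finitely generated.

\begin{lem}[{\cite[Prop.~3.2]{Osi07}}]\label{isol}
For every $n$ there is a finite set $F_n\subset G$ containing the label of every isolated $\cH$-edge of every closed path in $\Gh$ that is a concatenation of at most $n$ geodesics.
\end{lem}

\begin{lem}\label{neck}
For every $\varkappa\ge1$ there is $\nu\ge 0$ with the following property. Let $q=q_1q_2q_3$ be a path from $x$ to $y$, where each $q_i$ is a $\varkappa$-quasigeodesic in $\Gamma(G,X)$ or in $\Gh$. Then every vertex of a geodesic from $x$ to $y$ in $\Gh$ is within $\dx$-distance $\nu$ of a vertex of $q$.
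\end{lem}

For a single quasigeodesic this is \cite[Lemma~8.8]{Hr} in the case of $\Gamma(G,X)$ and \cite[Prop.~3.15]{Osi06} in the case of $\Gh$. The general case follows because geodesic triangles in $\Gh$ are uniformly slim with respect to $\dx$ \cite[Thm.~3.26]{Osi06}.

\medskip\noindent{\bf Relatively quasiconvex subgroups.}

\begin{defn}[\bf Relative quasiconvexity]
A subgroup $N\le G$ is \emph{relatively quasiconvex} if the vertices of all geodesics in $\Gh$ with endpoints in $N$ stay at bounded $\dx$-distance from $N$. Equivalently, these vertices lie in finitely many cosets $Nv$.
\end{defn}

Elementary subgroups are relatively quasiconvex, and so is the intersection of two relatively quasiconvex subgroups \cite[\S 4]{Osi06}, \cite{Hr}.

\begin{lem}[{\cite[Thms.~9.1 and 10.1]{Hr}}]\label{hr}
Let $L\le G$ be relatively quasiconvex. The infinite subgroups $L\cap P$, $P\in\cP$, form finitely many $L$-conjugacy classes, and $L$ is hyperbolic relative to representatives of them. The inclusion $L\to G$ is a quasiisometric embedding of the corresponding relative Cayley graph $\Gh_L$ into $\Gh$.
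\end{lem}

We call this the \emph{induced structure} on $L$.

\medskip\noindent{\bf Splittings.} Actions on simplicial trees are without inversions. Let $\cA$ and $\cF$ be families of subgroups of a finitely generated group. An \emph{$(\cA,\cF)$-tree} is a minimal tree with edge stabilizers in $\cA$ in which all members of $\cF$ are elliptic. It is a \emph{JSJ tree} if its edge stabilizers are elliptic in all $(\cA,\cF)$-trees and it maps equivariantly to every $(\cA,\cF)$-tree with this property. In particular, all JSJ trees have the same elliptic subgroups.

We will use two standard facts. If a finitely generated group acts minimally on a tree with finitely generated edge stabilizers, then the vertex stabilizers are finitely generated. If the stabilizer of a vertex $v$ acts on a tree $S$ in which the stabilizers of the edges at $v$ are elliptic, then one can \emph{blow up} the vertices in the orbit of $v$ to copies of $S$.

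A group is \emph{$C$-virtually cyclic} if it maps onto $\mathbb Z$ or $D_\infty$ with kernel of order at most $C$. A tree is \emph{$(2,C)$-acylindrical} if stabilizers of segments of length $3$ have order at most $C$.

\begin{thm}\label{jsj}
Let $L$ be a finitely generated group, let $\cF$ be any family of subgroups, and let $C\ge1$.
\begin{enumerate}
\item[(a)] {\rm (\cite{Lin}, \cite[\S 3.3]{GL17})} If $\cA$ consists of the subgroups of order at most $2C$, then a JSJ tree exists. Its vertex stabilizers are elliptic in every $(\cA,\cF)$-tree.
\item[(b)] {\rm (\cite[\S 8.1]{GL17})} Let $\cA$ consist of the subgroups that are $C$-virtually cyclic or of order at most $2C$. Suppose that every $(\cA,\cF)$-tree has the same elliptic subgroups as some $(2,C)$-acylindrical $(\cA,\cF)$-tree. Then a JSJ tree exists. Each of its vertex stabilizers is either elliptic in every $(\cA,\cF)$-tree or quadratically hanging with finite fiber.
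\end{enumerate}
\end{thm}

About the last alternative we need only one fact, which is part of the definition: a member of $\cF$ contained in such a vertex group is virtually cyclic.

\medskip\noindent{\bf Limit trees.} Let $L\le G$ be generated by a finite set $S$. A sequence $\alpha_n\in\Aut(G)$ is \emph{divergent on $L$} if
$$\mu_n=\inf_{x\in\Gh}\ \max_{s\in S}\ {\rm d}_{\Gh}(x,\alpha_n(s)x)\longrightarrow\infty .$$
Fix a non-principal ultrafilter on $\mathbb N$; the phrase ``almost all $n$'' refers to it. Rescale $\Gh$ by $1/\mu_n$ and choose base points that almost realize the infimum. Then $L$ acts on the ultralimit through $(\alpha_n)$ without a global fixed point. The minimal invariant subtree $T$ is the \emph{limit tree}. Arcs are non-degenerate and their stabilizers are pointwise stabilizers. An arc is \emph{unstable} if some subarc has a larger stabilizer.

\begin{lem}[{\cite[\S 4, in particular Lemma 4.7]{GH}}]\label{stab}
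There is a constant $C_0$, depending only on the action of $G$ on $\Gh$, such that in every limit tree the stabilizers of tripods and of unstable arcs have order at most $C_0$, and all arc stabilizers are finite-by-abelian.
\end{lem}

\begin{thm}[{\cite[Thm.~5.1]{Gui}}]\label{rips}
Let a finitely generated group $L$ act minimally and non-trivially on an $\mathbb R$-tree $T$, with stabilizers of unstable arcs of bounded finite order. Let $\cE$ be a finite family of elliptic subgroups. Then either $L$ splits non-trivially relative to $\cE$ over the stabilizer of an unstable arc or of an infinite tripod, or $T$ decomposes as a graph of actions in which each vertex action $L_Y\curvearrowright Y$ is of one of the following types:
\begin{enumerate}
\item[(i)] simplicial;
\item[(ii)] axial: $Y$ is a line and the orbits are dense;
\item[(iii)] Seifert: modulo its kernel, the action is dual to an arational measured foliation on a compact $2$-orbifold.
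\end{enumerate}
\end{thm}

The bound on unstable arcs implies the ascending chain condition and the other hypotheses made in \cite{Gui}.

\section{Technical lemmas}\label{sec:tech}

We begin with three criteria for relative quasiconvexity. The first two are variants of known statements (compare \cite{BW,GL15}). We give proofs because our splittings are not relative to $\cP$ and our subgroups need not be finitely generated.

\begin{lem}\label{trans}
Let $N\le L\le G$ with $L$ relatively quasiconvex. Suppose that the vertices of all geodesics in $\Gh_L$ with endpoints in $N$ lie in finitely many cosets $Nv$. Then $N$ is relatively quasiconvex in $G$.
\end{lem}

\begin{proof}
Let $p$ be a geodesic in $\Gh_L$ between $x,y\in N$. Apart from finitely many letters, the labels of edges of $\Gh_L$ have the form $fhf^{-1}$, where $h\in\cH$ and $f$ belongs to a fixed finite set. So each edge of $p$ can be replaced by a path in $\Gh$ of bounded length whose vertices are $\dx$-close to the endpoints of that edge. By Lemma \ref{hr} the result is a uniform quasigeodesic in $\Gh$, and its vertices are $\dx$-close to $N$. Now apply Lemma \ref{neck}.
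\end{proof}

In particular, if $L$ is finitely generated and relatively quasiconvex, then subgroups that are relatively quasiconvex in $L$ for the induced structure are relatively quasiconvex in $G$.

\begin{lem}\label{vertex}
Let $G$ act on a simplicial tree with relatively quasiconvex edge stabilizers. Then every vertex stabilizer $G_v$ is relatively quasiconvex.
\end{lem}

\begin{proof}
Let $\Omega$ be the finite set of edges of the segments $[v,sv]$, $s\in X$. Let $e_1,\dots,e_k$ represent the $G_v$-orbits of those edges at $v$ that belong to $G\Omega$. The set $\{g\mid g^{-1}e_i\in\Omega\}$ is a finite union of cosets $G_{e_i}f$, so it lies within some $\dx$-distance $D$ of $G_{e_i}$, for all $i$.

Take $x,y\in G_v$, a vertex $u$ of a geodesic from $x$ to $y$ in $\Gh$, and a geodesic $\gamma$ from $x$ to $y$ in $\Gamma(G,X)$. Let $\nu$ be given by Lemma \ref{neck} for $\varkappa=2D+1$. There is a vertex $u'$ of $\gamma$ with $\dx(u,u')\le\nu$, and we may assume $u'\notin G_v$.

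Let $e$ be the first edge of $[v,u'v]$. Under the orbit map $g\mapsto gv$, the path $\gamma$ crosses $e$ both before and after $u'$. Hence $u'$ lies between vertices $a,b$ of $\gamma$ with $a^{-1}e,\,b^{-1}e\in\Omega$. Write $e=he_i$ with $h\in G_v$, and choose $a',b'\in hG_{e_i}\subseteq G_v$ within distance $D$ of $a,b$.

Let $q_1$ follow $\gamma$ from $x$ to $a$ and continue to $a'$ along a geodesic of $\Gamma(G,X)$. Define $q_3$ from $b'$ to $y$ in the same way, and let $q_2$ be a geodesic in $\Gh$ from $a'$ to $b'$. By Lemma \ref{neck}, $u$ is $\nu$-close to a vertex of some $q_j$.

If $j=2$, then $u$ is uniformly close to $hG_{e_i}$, because $G_{e_i}$ is relatively quasiconvex. If $j=1$, then $u'$ is within $2\nu+D$ of a vertex of $\gamma$ between $x$ and $a$. As $\gamma$ is geodesic, $\dx(u',a)\le 2\nu+D$, so $u$ is uniformly close to $a'$. The case $j=3$ is symmetric.
\end{proof}

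The third criterion handles finite order without any assumption on how $\phi$ treats peripheral subgroups.

\begin{lem}\label{finord}
Let $N\le G$ be relatively quasiconvex and let $\phi\in\Aut(G)$. Suppose that $\phi(N)=N$ and that $\phi^k$ is the identity on $N$ for some $k\ge1$. Then $N\cap\Fix(\phi)$ is relatively quasiconvex.
\end{lem}

\begin{proof}
Write $g\approx h$ if $\dx(g,h)$ is bounded in terms of $G$, $N$, $\phi$ and $k$ only. Let $x,y\in N\cap\Fix(\phi)$, let $v_0$ be a vertex of a geodesic from $x$ to $y$ in $\Gh$, and choose $v\in N$ with $v\approx v_0$. We claim that $\phi(v)\approx v$.

Let $\gamma(0),\dots,\gamma(\ell)$ be the vertices of a geodesic from $x$ to $y$ in $\Gamma(G,X)$, and put $\gamma_j=\phi^j\circ\gamma$. For $0\le j\le k$ these are uniform quasigeodesics from $x$ to $y$ in $\Gamma(G,X)$, once consecutive points are joined. By Lemma \ref{neck} there are $t_0,\dots,t_{k-1}$ with $v\approx\gamma_j(t_j)$. Put $t_k=t_0$. Since $\phi^k(v)=v$, we get
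$$
v\approx\gamma_j(t_j)\quad\text{and}\quad \phi(v)\approx\gamma_j(t_{j-1})\qquad (1\le j\le k).
$$
As $t_k=t_0$, there are $i,j\in\{1,\dots,k\}$ with $t_{i-1}\le t_i$ and $t_{j-1}\ge t_j$.

Consider the path that follows $\gamma_i$ up to time $t_{i-1}$, jumps a bounded distance to $\gamma_j(t_{j-1})$, and then follows $\gamma_j$ to $y$. By Lemma \ref{neck}, either $v\approx\gamma_i(s)$ for some $s\le t_{i-1}$, or $v\approx\gamma_j(s)$ for some $s\ge t_{j-1}$. In the first case $\gamma_i(s)\approx\gamma_i(t_i)$, so $t_i-s$ is bounded. Then $t_i-t_{i-1}$ is bounded too, and $\phi(v)\approx v$. The second case is symmetric, and the claim follows.

Thus $v^{-1}\phi(v)$ takes finitely many values. If $v,w\in N$ give the same value, then $wv^{-1}\in N\cap \Fix(\phi)$. So the elements $v$, and with them the vertices $v_0$, lie in finitely many cosets of $N\cap\Fix(\phi)$.
\end{proof}

The next two lemmas will be used for bounded orbits.

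\begin{lem}\label{ultra}
Every group $A$ carries an ultrafilter $\omega$ with the following property. If $A$ acts on a set containing $a$ and $b$, then $\alpha a=b$ for $\omega$-almost all $\alpha$ if and only if $a=b$ and the orbit of $a$ is finite.
\end{lem}

\begin{proof}
By B.~H.~Neumann's lemma \cite{BHN}, finitely many cosets of subgroups of infinite index cannot cover a subgroup of finite index. So there is an ultrafilter that contains all finite index subgroups and no coset of a subgroup of infinite index. It then contains no non-trivial coset of a finite index subgroup. It remains to note that $\{\alpha\mid\alpha a=b\}$ is empty or a coset of the stabilizer of $a$.
\end{proof}

Given an ultrafilter $\omega$ on a set $A$, let $G^*$ and $H_i^*$ denote the ultrapowers of $G$ and $H_i$. We embed $G$ in $G^*$ diagonally and put $G^\sharp=\langle G,H_1^*,\dots,H_m^*\rangle\le G^*$.

\begin{lem}\label{amalg}
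The group $G^\sharp$ is the fundamental group of the star of groups with central vertex group $G$, terminal vertex groups $H_i^*$, and edge groups $H_i$.
\end{lem}

\begin{proof}
Consider a product $g_0p_1g_1\cdots p_kg_k$ with $k\geq 1$, $g_j\in G$ and $p_j\in H^*_{i_j}\setminus H_{i_j}$. Assume that $g_j\notin H_{i_j}$ whenever $1\le j<k$ and $i_j=i_{j+1}$. We must show that the product is non-trivial in $G^*$.

Suppose it is trivial, and write each $g_j$ as a word in $X$. For almost every $\alpha\in A$, the $\alpha$-coordinate gives a closed path in $\Gh$ of a fixed length $\ell$, whose $\cH$-edges $e_1,\dots,e_k$ are labelled by $p_1(\alpha),\dots,p_k(\alpha)$. No $p_j$ is almost everywhere constant, so we may choose $\alpha$ with $p_j(\alpha)\notin F_\ell$ for all $j$.

By Lemma \ref{isol} no $e_j$ is isolated. Choose $j<j'$ such that $e_j$ and $e_{j'}$ have the same coset and $j'-j$ is minimal. The condition on $g_j$ gives $j'>j+1$. Close up the subpath strictly between $e_j$ and $e_{j'}$ by at most one $\cH$-edge in their common coset. The resulting closed path has length at most $\ell$, and $e_{j+1}$ is isolated in it by minimality. This contradicts Lemma \ref{isol}.
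\end{proof}

We turn to limit trees. An element $g\in L$ is elliptic in the limit tree if the minimal displacement of $\alpha_n(g)$ in $\Gh$ is bounded for almost all $n$. Indeed, $\alpha_n(g)$ then moves the midpoint between the base point and its image a bounded distance.

\begin{lem}\label{arcs}
There is a constant $C\ge\max\{K,C_0\}$, depending only on the action of $G$ on $\Gh$, such that the following hold for every limit tree $T$ of a sequence $(\alpha_n)$ divergent on $L$.
\begin{enumerate}
\item[(a)] If $Q\le L$ fixes an arc and $\alpha_n(Q)$ is finite or parabolic for almost all $n$, then $|Q|\le C$.
\item[(b)] Every arc stabilizer is $C$-virtually cyclic or has order at most $C$.
\item[(c)] Let $Q\le L$ consist of elliptic elements. If $\alpha_n(Q)$ is parabolic for all $n$, or if $Q$ has a finitely generated subgroup that is not virtually cyclic, then $Q$ is elliptic.
\end{enumerate}
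\end{lem}

\begin{proof}
(a) Finite and parabolic subgroups have bounded orbits in $\Gh$. Hence $\alpha_n(Q)$ has an orbit of diameter at most $c$, say that of $x_n$, where $c$ depends only on the hyperbolicity constant.

Let $(a_n)$ and $(b_n)$ represent the endpoints of the arc. After interchanging them if necessary, the distance from $x_n$ to $a_n$ is at least $\varepsilon\mu_n$ for some $\varepsilon>0$ and almost all $n$. Let $F\subseteq Q$ be finite. The elements of $\alpha_n(F)$ move $x_n$ by at most $c$ and $a_n$ by $o(\mu_n)$. Since quadrilaterals are slim, they move the midpoint of $[x_n,a_n]$ by at most $c'$, which again depends only on the hyperbolicity constant. This midpoint is arbitrarily far from $x_n$, so acylindricity bounds $|\alpha_n(F)|=|F|$ by a uniform constant. Let $C$ be the maximum of this constant, $K$ and $C_0$.

(b) Let $U$ be an arc stabilizer. It is finite-by-abelian, and its finite subgroups have order at most $C$ by (a). So if $|U|>C$, then $U$ has an element $g$ of infinite order, and $U$ commensurates $\langle g\rangle$. By (a), $\alpha_n(g)$ is loxodromic for some $n$. By Lemma \ref{elem}(a), $\alpha_n(U)\cong U$ is virtually cyclic. The bound on finite subgroups makes it $C$-virtually cyclic.

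(c) By Serre's lemma, every finitely generated subgroup of $Q$ is elliptic. So we may assume that $Q$ is infinite. By (a) or (b), some finitely generated $Q_0\le Q$ fixes no arc and hence fixes exactly one point. This point is fixed by $\langle Q_0,g\rangle$ for every $g\in Q$.
\end{proof}

The constant $C$ is fixed from now on.

\begin{lem}\label{split}
Let $T$ be a limit tree for $L$, and let $\cE$ be a finite family of subgroups elliptic in $T$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $L$ splits non-trivially relative to $\cE$ over a subgroup of order at most $C$.
\item[(b)] $L$ splits non-trivially, relative to all subgroups elliptic in $T$, over a subgroup that is $C$-virtually cyclic or has order at most $C$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{stab} and Theorem \ref{rips}, either (a) holds or $T$ is a graph of actions. In the latter case let $Y$ be a non-degenerate vertex tree, with stabilizer $L_Y$, and let $U$ be the kernel of the action of $L_Y$ on $Y$.

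{\it Case 1: $Y$ is simplicial.} Choose an open arc in $Y$ that contains no branch point of $T$ and is disjoint from its translates by elements not fixing it pointwise. Collapse every component of the complement of its orbit to a point. This gives a splitting over an arc stabilizer, which is non-trivial because $T$ is minimal. Elliptic subgroups remain elliptic, so (b) holds by Lemma \ref{arcs}(b).

{\it Case 2: $Y$ is a line with dense orbits.} If $U$ is infinite, it is virtually cyclic by Lemma \ref{arcs}(b), and we let $g\in U$ have infinite order. If $U$ is finite, let $g\in L_Y$ act as a non-trivial translation. In both cases $L_Y$ commensurates $\langle g\rangle$. Moreover, $\alpha_n(g)$ is loxodromic for some $n$: in the first case by Lemma \ref{arcs}(a), and in the second because $g$ is not elliptic in $T$. Hence $L_Y$ is virtually cyclic and cannot have dense orbits. So this case does not occur.

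{\it Case 3: $Y$ is of Seifert type and is not a line.} Then $U$ fixes a tripod, so $|U|\le C$. The orbifold is hyperbolic and carries an arational foliation, so it contains an essential simple closed geodesic. The dual $L_Y$-tree $S_Y$ is non-trivial and has $C$-virtually cyclic edge stabilizers. Modulo $U$, the stabilizer of a point of $Y$ is finite or lies in a boundary subgroup. It is therefore elliptic in $S_Y$.

So we can blow up the vertex $Y$ in the skeleton of the graph of actions using $S_Y$, and then collapse the old edges. A subgroup fixing a point $x\in T$ either fixes the skeleton vertex corresponding to $x$, or preserves the unique vertex tree containing $x$ and fixes $x$ in it. In both cases it is elliptic in the new tree, so (b) holds.
\end{proof}

\section{Relative quasiconvexity of the periodic subgroup}\label{sec:per}

In this section $A\le\Aut(G)$ and $R=\Per(A)$. We first treat the case of bounded orbits, and then reduce the general case to it.

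\begin{lem}\label{bounded}
Suppose that the $A$-orbit of each element of $G$ is bounded in $\Gh$. Then $R$ is relatively quasiconvex, and every infinite subgroup $R\cap P$, $P\in\cP$, has a finite $A$-orbit.
\end{lem}

\begin{proof}
Let $\omega$ be the ultrafilter on $A$ given by Lemma \ref{ultra}. Define a homomorphism $\Phi\colon G\to G^*$ by $\Phi(g)=(\alpha(g))_{\alpha\in A}$. For fixed $g$, the elements $\alpha(g)$ are words of bounded length in $X\sqcup\cH$. If we record of each $\cH$-letter only the index of its peripheral subgroup, finitely many patterns remain, and one of them occurs for almost all $\alpha$. Hence $\Phi(G)\le G^\sharp$.

Let $G$ act through $\Phi$ on the Bass--Serre tree $T$ of the splitting in Lemma \ref{amalg}. Call the vertices $\gamma G$ \emph{central} and the vertices $\gamma H_i^*$ \emph{terminal}, where $\gamma\in G^\sharp$. Each edge joins a central vertex to a terminal one. Let $o$ be the central vertex given by the coset $G$. By the choice of $\omega$, we have $\Phi(g)\in G$ if and only if $g\in R$, and in that case $\Phi(g)=g$. Thus $G_o=R$.

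{\it Step 1: central vertices.} Let $u=\gamma G$, and define an embedding $\iota\colon G_u\to G$ by $\iota(g)=\gamma^{-1}\Phi(g)\gamma$. If $F$ is a finite tuple in $G_u$, then $\alpha(F)$ is conjugate to $\iota(F)$ for almost all $\alpha$. Apply Lemma \ref{ultra} to the action of $A$ on conjugacy classes of tuples. It shows that $\iota(F)$ is conjugate to $F$ in $G$. By the remark after Lemma \ref{elem}, an infinite subgroup $Q\le G_u$ is therefore parabolic if and only if $\iota(Q)$ is.

The edges at $u$ are the cosets $\gamma gH_i$ with $g\in G$, and their stabilizers are the groups $\iota^{-1}(gH_ig^{-1})$. So an infinite subgroup of $G_u$ is parabolic if and only if it fixes an edge at $u$. By Lemma \ref{elem}(b), stabilizers of distinct edges at $u$ have finite intersection, as do distinct members of $\cP$. It follows that $e\mapsto G_e$ is a $G_u$-equivariant bijection from the edges at $u$ with infinite stabilizer onto the infinite subgroups $G_u\cap P$, $P\in\cP$.

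In particular, all edge stabilizers of $T$ are finite or parabolic. By Lemma \ref{vertex} each $G_u$ is relatively quasiconvex, and this includes $R=G_o$. By Lemma \ref{hr}, the edges at $u$ with infinite stabilizer form finitely many $G_u$-orbits, and $G_u$ is finitely presented relative to the stabilizers of orbit representatives.

{\it Step 2: terminal vertices.} Since $G$ is finitely generated, the convex hull of the orbit of $o$ has finitely many orbits of edges. At each of its central vertices, add all incident edges with infinite stabilizer. By Step 1 we obtain an invariant subtree $T'$ with finite quotient. No central vertex has been added.

Write down the presentation of $G$ as the fundamental group of the graph of groups $T'/G$, using for the central vertex groups the finite relative presentations of Step 1. Each of their peripheral subgroups is the group of an incident edge. The relations for that edge identify it with a conjugate of a subgroup of the adjacent terminal vertex group, so it can be eliminated. Finite edge groups contribute finitely many relations. Thus $G$ is finitely presented relative to the terminal vertex groups of $T'/G$. By Lemma \ref{fg}, these groups are finitely generated.

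{\it Step 3: conclusion.} Let $P=gH_ig^{-1}$, and suppose that $Q=R\cap P$ is infinite. Then $Q$ is the stabilizer of the edge $gH_i$ at $o$, so this edge lies in $T'$. Its other endpoint has stabilizer
$$V=\{x\in G\mid \alpha(x)\in P\text{ for almost all }\alpha\}\ \ge\ Q .$$
By Step 2, $V$ is finitely generated, so $\alpha(V)\le P$ for almost all $\alpha$. For these $\alpha$ we have $\alpha(Q)\le R\cap P=Q$. Every element of $Q$ is $\alpha$-periodic, so in fact $\alpha(Q)=Q$. By Lemma \ref{ultra}, the $A$-orbit of $Q$ is finite.
\end{proof}

For the next four lemmas we assume that $A$ fixes two independent loxodromic elements $a,b$. Then $\langle a,b\rangle\le R$ is not virtually cyclic. So $R$ fixes at most one vertex in any tree with virtually cyclic edge stabilizers.

\begin{lem}\label{L0}
There is a finitely generated, relatively quasiconvex, $A$-invariant subgroup $L_0\ge R$ that has no non-trivial splitting relative to $R$ over a subgroup of order at most $2C$.
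\end{lem}

\begin{proof}
Apply Theorem \ref{jsj}(a) to $G$ with $\cF=\{R\}$, and let $L_0$ be the stabilizer of the vertex fixed by $R$. It is finitely generated, and it is relatively quasiconvex by Lemma \ref{vertex}. A splitting of $L_0$ as in the statement would extend by a blow-up to an $(\cA,\cF)$-tree of $G$ in which $L_0$ is not elliptic, which is impossible.

The class of $(\cA,\cF)$-trees is $A$-invariant, so $\alpha(L_0)$ is elliptic in the JSJ tree for all $\alpha\in A$. As it contains $R$, we get $\alpha(L_0)\le L_0$. Applying this to $\alpha^{-1}$ gives equality.
\end{proof}

\begin{defn}[\bf $A$-parabolic subgroups]
A subgroup $Q\le G$ is \emph{$A$-parabolic} if $\alpha(Q)$ is parabolic for all $\alpha\in A$. For an infinite virtually cyclic subgroup $Z\le L_0$, put
$$M(Z)=L_0\cap\bigcap_{\alpha\in A}\alpha^{-1}\big(E(\alpha(Z))\big).$$
\end{defn}

We have $Z\le M(Z)$, and the assignment $Z\mapsto M(Z)$ commutes with $A$ and with conjugation in $L_0$. Applying Lemma \ref{elem} for each $\alpha$ separately gives the following properties.
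\begin{enumerate}
\item[(M1)] If $|M(Z)\cap M(Z')|>K$, then $M(Z)=M(Z')$.
\item[(M2)] $M(Z)$ is its own normalizer in $L_0$.
\item[(M3)] If $Z$ is $A$-parabolic, so is $M(Z)$. Otherwise $M(Z)$ is virtually cyclic.
\end{enumerate}

From now on, $\cA$ is the family of subgroups of $L_0$ that are $C$-virtually cyclic or have order at most $2C$. The family $\cF$ consists of $R$ and all $A$-parabolic subgroups of $L_0$. Both families are $A$-invariant. By Lemma \ref{L0}, edge stabilizers of $(\cA,\cF)$-trees are infinite. The next proof is an instance of the tree of cylinders construction of \cite{GL11}.

\begin{lem}\label{acyl}
Every $(\cA,\cF)$-tree $T$ of $L_0$ has the same elliptic subgroups as some $(2,C)$-acylindrical $(\cA,\cF)$-tree.
\end{lem}

\begin{proof}
We may assume that $T$ is not a point. Write $Z_e$ for the stabilizer of an edge $e$. Each group $M=M(Z_e)$ is elliptic in $T$ by (M3): either it belongs to $\cF$, or it contains $Z_e$ with finite index.

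Let $Y_M$ be the union of the edges $f$ with $M(Z_f)=M$. For such an edge $f$, the infinite group $Z_f$ fixes the segment joining $f$ to any vertex fixed by $M$. By (M1) this segment lies in $Y_M$. So $Y_M$ is a subtree containing all vertices fixed by $M$. Its stabilizer is $M$, by (M2). Distinct subtrees $Y_M$ have no common edge.

Let $T_c$ be the bipartite tree whose vertices are the vertices $x$ of $T$ and the subtrees $Y_M$, with $x$ adjacent to $Y_M$ when $x\in Y_M$. It has the same elliptic subgroups as $T$. A segment of length $3$ in $T_c$ contains two distinct vertices of the second kind. By (M1) its stabilizer has order at most $K\le C$.

The stabilizer of the edge $(x,Y_M)$ is the stabilizer of $x$ in $M$. It fixes an edge of $T$, and so belongs to $\cA$, unless $x$ is the only vertex fixed by $M$. Collapse all edges of $T_c$ whose stabilizers are not in $\cA$. There is at most one such edge at each $Y_M$. So every collapsed component is a star centred at a vertex $x$ of $T$ and has the same stabilizer as $x$. The elliptic subgroups are therefore unchanged, and acylindricity is preserved. The minimal subtree of the resulting tree is as required.
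\end{proof}

By Theorem \ref{jsj}(b), $L_0$ has a JSJ tree $T_J$ for $(\cA,\cF)$. Let $v$ be the vertex fixed by $R$ and let $L$ be its stabilizer.

\begin{lem}\label{L}
\begin{enumerate}
\item[(a)] $L$ is finitely generated, relatively quasiconvex in $G$, $A$-invariant, and elliptic in every $(\cA,\cF)$-tree of $L_0$.
\item[(b)] Each edge stabilizer of $T_J$ either is $A$-parabolic, or contains an element of infinite order whose $A$-orbit meets only finitely many conjugacy classes.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Edge stabilizers are virtually cyclic. So $L$ is finitely generated, and it is relatively quasiconvex by Lemma \ref{vertex}, applied in $L_0$, and Lemma \ref{trans}. It is not quadratically hanging, since it contains $R\in\cF$, which is not virtually cyclic. Hence it is elliptic in every $(\cA,\cF)$-tree. Invariance under $A$ follows as in Lemma \ref{L0}.

(b) Let $Z$ be an edge stabilizer that is not $A$-parabolic, and let $z\in Z$ have infinite order. By (M3), $\langle z\rangle$ has finite index $d$ in $M(Z)$.

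For $\alpha\in A$, the group $\alpha(Z)$ is the stabilizer of an edge $e'$ in the JSJ tree $T'$ obtained by twisting $T_J$ by $\alpha$. Choose an equivariant map $T_J\to T'$ sending vertices to vertices and edges to segments. It is onto by minimality, so the image of some edge $e$ contains $e'$. Then $Z_e\le\alpha(Z)$, and (M1) gives $\alpha(M(Z))=M(Z_e)$.

There are finitely many orbits of edges, so the virtually cyclic groups $\alpha(M(Z))$ fall into finitely many conjugacy classes. Each of them has finitely many subgroups of index $d$, and $\alpha(z)$ generates one of those.
\end{proof}

\begin{lem}\label{Lbounded}
The $A$-orbit of every element of $L$ is bounded in $\Gh$.
\end{lem}

\begin{proof}
Let $S$ be a finite generating set of $L$ containing $a$ and $b$. If the lemma fails, there are $\alpha_n\in A$ such that the largest relative length of an element of $\alpha_n(S)$ tends to infinity. Each $\alpha_n$ fixes the independent loxodromic elements $a,b$, and the points of $\Gh$ that both $a$ and $b$ move by at most a given amount form a bounded set. Hence $(\alpha_n)$ is divergent on $L$. Let $T$ be the limit tree.

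Elements of $R$ and of $A$-parabolic subgroups of $L$ are elliptic in $T$, by the remark before Lemma \ref{arcs}. By Lemma \ref{arcs}(c), these subgroups are elliptic. The stabilizers of the edges of $T_J$ at $v$ are elliptic too. Indeed, by Lemma \ref{L}(b), each of them is either $A$-parabolic or has a finite index subgroup generated by an elliptic element.

Apply Lemma \ref{split}, with $\cE$ consisting of $R$ and representatives of the stabilizers of the edges at $v$. In either alternative we can blow up $v$ using the resulting splitting of $L$. This gives a tree for $L_0$ in which $R$ is elliptic and $L$ is not.

In alternative (a), collapsing the old edges gives a splitting of $L_0$ forbidden by Lemma \ref{L0}.

In alternative (b), the new tree has edge stabilizers in $\cA$. An $A$-parabolic subgroup of $L_0$ either fixes a vertex of $T_J$ outside the orbit of $v$, or is conjugate to an $A$-parabolic subgroup of $L$. In both cases it is elliptic in the new tree. So the minimal subtree is an $(\cA,\cF)$-tree in which $L$ is not elliptic, contrary to Lemma \ref{L}(a).
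\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(a)]
If $R$ is elementary, it is relatively quasiconvex, and an infinite intersection $R\cap P$ equals $R$ by Lemma \ref{elem}(a). So the statement holds in this case.

Otherwise $R$ contains independent loxodromic elements $a,b$. Replacing $A$ by a finite index subgroup changes neither $R$ nor the assertion, so we may assume that $A$ fixes $a$ and $b$. Let $L$ be as above, with the induced structure. By Lemmas \ref{Lbounded} and \ref{hr}, the $A$-orbits in $L$ are bounded in $\Gh_L$.

Apply Lemma \ref{bounded} to $L$ and the image of $A$ in $\Aut(L)$, whose periodic subgroup is $R$. We find that $R$ is relatively quasiconvex in $L$, and hence in $G$ by Lemma \ref{trans}. We also find that every infinite subgroup $R\cap P=R\cap(L\cap P)$ has a finite $A$-orbit.
\end{proof}

\section{Relative quasiconvexity of the fixed subgroup}\label{sec:fix}

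Again let $A\le\Aut(G)$ be arbitrary and let $R=\Per(A)$. Let $Q_1,\dots,Q_k$ be the induced structure on $R$, and let $Y$ be the finite relative generating set defining $\Gh_R$. By Theorem \ref{thm:gen}(a), there is a normal subgroup $A_0$ of finite index in $A$ that fixes $Y$ pointwise and preserves each $Q_j$. Thus $A_0$ acts on $\Gh_R$ by graph automorphisms. Put $N=\Fix(A_0)\le R$.

\begin{lem}\label{displ}
There is a finite set $D\subset R$ such that $v^{-1}\alpha(v)\in D$ for every $\alpha\in A_0$ and every vertex $v$ of a geodesic in $\Gh_R$ with endpoints in $N$.
\end{lem}

\begin{proof}
Let the geodesic be $p=p_1p_2$, where $p_1$ goes from $x\in N$ to $v$ and has length $i$. Then $\alpha(p)=\alpha(p_1)\alpha(p_2)$ is a geodesic with the same endpoints. Let $r$ be a geodesic from $v$ to $\alpha(v)$. Both of these vertices are at distance $i$ from $x$, so the length of $r$ is bounded in terms of the hyperbolicity constant of $\Gh_R$.

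Let $F_3\subset R$ be given by Lemma \ref{isol} for the group $R$. Suppose that $r$ has an $\cH$-edge whose label is not in $F_3$. This edge is isolated neither in the triangle formed by $p_1,r,\alpha(p_1)$ nor in the one formed by $p_2,r,\alpha(p_2)$. Since $r$ is geodesic, the coset of the edge must then contain an edge of $p_1$ or $\alpha(p_1)$, and also an edge of $p_2$ or $\alpha(p_2)$. So it has a vertex at distance at most $i-1$ from $x$ and a vertex at distance at least $i+1$ from $x$. This is impossible, because the coset has diameter $1$.

Hence $v^{-1}\alpha(v)$ is a word of bounded length in the finite set $Y\cup F_3$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gen}(b) and \ref{thm:main}]
We first show that $N$ is relatively quasiconvex. For $v$ as in Lemma \ref{displ}, define $c_v\colon A_0\to D$ by $c_v(\alpha)=v^{-1}\alpha(v)$. Then
$$
c_v(\alpha\beta)=c_v(\alpha)\,\alpha(c_v(\beta)),\qquad\text{and}\qquad c_v=c_w\iff Nv=Nw .
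$$
By Lemma \ref{trans}, it suffices to show that only finitely many functions $c_v$ occur.

If $A$ is finitely generated, so is $A_0$. Then $c_v$ is determined by its values on a finite generating set, and these lie in $D$.

Suppose that $G$ is torsion-free. Since $D\subset R$ is finite, a finite index subgroup $A_1\le A_0$ fixes $D$ pointwise. The restriction of $c_v$ to $A_1$ is a homomorphism with finite image, so it is trivial. Therefore $c_v$ is constant on each of the finitely many cosets $\alpha A_1$, and again there are finitely many possibilities.

If the peripheral subgroups are slender, then the $Q_j$ are finitely generated, and hence so is $R$. In this case we choose $A_0$ to act trivially on $R$, and $N=R$ is relatively quasiconvex by part (a).

Finally, let $\alpha_1,\dots,\alpha_n$ be coset representatives of $A_0$ in $A$. Each $\alpha_j$ preserves $N$, because $A_0$ is normal, and $\alpha_j^n$ is the identity on $N$. By Lemma \ref{finord}, each $N\cap\Fix(\alpha_j)$ is relatively quasiconvex. The intersection of these $n$ subgroups is $\Fix(A)$, which proves Theorem \ref{thm:gen}(b). Theorem \ref{thm:main} is the case $A=\langle\phi\rangle$.
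\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Corollary \ref{cor1} follows from Theorem \ref{thm:gen} and Lemma \ref{hr}. If the peripheral subgroups are slender, it shows that $\Per(A)$ and $\Fix(A)$ are hyperbolic relative to finitely many finitely generated subgroups. So both are finitely generated. The pointwise stabilizer of a finite generating set of $\Per(A)$ has finite index in $A$ and acts trivially on $\Per(A)$.
\end{proof}

We finish by showing that Theorem \ref{thm:gen}(b) fails for general $A$.

\begin{ex}\label{ex}
Let $W$ be the restricted central product of dihedral groups $\langle a_i,c_i\rangle$ of order $8$, $i\in\mathbb Z$, with common centre $\langle f\rangle$. Thus $a_i,c_i,f$ are involutions, $[a_i,c_i]=f$, and all other pairs of these generators commute. Let $V=W\rtimes\langle s\rangle$, where $s$ has infinite order and shifts the indices. The group $V$ is generated by $a_0,c_0,s$. It is solvable and not virtually cyclic, so it is NRH. The HNN extension
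$$G=\langle V,t\mid tft^{-1}=f\rangle$$
over the finite group $\langle f\rangle$ is hyperbolic relative to $V$. We take $X=\{a_0,c_0,s,t\}^{\pm1}$.

Since $f$ is central, there is an automorphism $\alpha_i$ of $G$ that fixes $t$ and acts on $V$ as conjugation by $a_i$. Let $A=\langle\alpha_i\mid i\in\mathbb Z\rangle$. We have $\alpha_j(c_j)=c_jf$, and $\alpha_i(c_j)=c_j$ for $i\ne j$. Hence $c_jtc_j^{-1}\in\Fix(A)$ for all $j$.

The image of $c_jtc_j^{-1}$ in $G/\langle f\rangle=(V/\langle f\rangle)*\langle t\rangle$ has three syllables. So the path from $1$ labelled by $c_j,t,c_j^{-1}$ is a geodesic in $\Gh$ with endpoints in $\Fix(A)$, and it passes through $c_j$. For $j\ne k$, the element $c_jc_k^{-1}$ is not fixed by $\alpha_j$. The cosets $\Fix(A)c_j$ are therefore pairwise distinct, and $\Fix(A)$ is not relatively quasiconvex.
\end{ex}

\end{document}
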